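# Exact detector response and conical anomaly for the lattice Unruh effect in the XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the angular-time dynamics of the spin next to the entangle point of the XXZ chain. The Yang–Baxter equation and detailed balance give two linear equations for its autocorrelation functions under the corner Hamiltonian. We prove that these equations determine the infinite-chain limit at every temperature, both for $\Delta>1$ and in the critical range $0\le\Delta<1$. For $\Delta>1$ the detector spectrum consists of equally spaced lines, whose strengths we obtain as explicit convergent series at all temperatures. At the lattice Unruh temperature we find closed forms in both regimes. A sum rule with positive weights shows that the innermost bond has the ground-state energy of the uniform chain at this temperature and at no other.

---

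A uniformly accelerated detector responds to the vacuum as it would to a heat bath [1], because the vacuum restricted to a wedge is thermal with respect to the Lorentz boost [2]. Integrable spin chains have a counterpart of this structure. The generator of Baxter's corner transfer matrix [3] acts as a lattice boost [4], and in gapped phases it gives the entanglement Hamiltonian of a half chain [5]. The same operator is used as an ansatz for critical chains [6].

Okunishi and Seki [7] developed this analogy into a lattice Unruh effect for the Ising-like XXZ chain. They identified an effective acceleration and proposed a detector that measures a spin autocorrelation function in angular time. They computed this function with DMRG and found it periodic. Their Monte Carlo data also showed an anomaly near the entangle point when the temperature is detuned, which they attributed to a conical singularity. They left the critical regime open. Angular-time correlations have since been studied for the AKLT chain [8] and the bilinear-biquadratic chain [9]. To our knowledge, no exact detector response has been given for the interacting XXZ chain.

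In this letter, we derive that response from the finite chain, at arbitrary temperature and in both regimes, and we prove the anomaly at the innermost bond. Two ideas are borrowed from the vertex-operator approach [10]: a half-infinite row of $R$ matrices shifts the rapidity, and cyclicity of the trace yields difference equations [11] (see also [12]). That approach gives multiple integrals for such traces after identifying the half-chain Hilbert space with a quantum-group module. We need no such identification. Proofs are in the supplementary material.

We use one notation for the two regimes:

| regime | $\Delta$ | $S$ | $s(u)$ | $c(u)$ | $\epsilon$ |
|---|---|---|---|---|---|
| Ising-like, $\lambda>0$ | $\cosh\lambda$ | $\sinh\lambda$ | $\sin u$ | $\cos u$ | $+1$ |
| critical, $0<\lambda\le\pi/2$ | $\cos\lambda$ | $\sin\lambda$ | $\sinh u$ | $\cosh u$ | $-1$ |

Thus $s(i\lambda)=iS$ and $c(i\lambda)=\Delta$. We set $N(u)^2=S^2+s(u)^2=s(u+i\lambda)s(u-i\lambda)$ and often omit the argument $u$. In terms of Pauli matrices, the corner Hamiltonian is

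$$
\mathcal K_L=\sum_{n=1}^{L-1}n\,h_n,\qquad h_n=\frac{\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\sigma^z_n\sigma^z_{n+1}}{2S}.\tag{1}
$$

The inverse Unruh temperature is $\beta_\lambda=2\lambda$, and the effective acceleration is $a=\pi/\lambda$. For the Gibbs state of $\mathcal K_L$ at any $\beta>0$, define

$$
G_L^\mu(u)=\big\langle e^{iu\mathcal K_L}\sigma_1^\mu e^{-iu\mathcal K_L}\sigma_1^\mu\big\rangle_\beta=\int e^{-i\omega u}\,d\nu_L^\mu(\omega),\qquad \mu=x,z.\tag{2}
$$

The function computed in Ref. [7] is $\frac14G^\mu(-a\eta)$ at $\beta=\beta_\lambda$, where $\eta$ is the angular time. A weakly coupled detector with gap $\omega$ is excited at a rate proportional to the weight of $\nu^\mu$ at $-\omega$. Detailed balance reads $d\nu^\mu(-\omega)=e^{-\beta\omega}d\nu^\mu(\omega)$.

Let $\mathcal K'_L=\sum_{n=1}^{L-2}n\,h_{n+1}$ be the corner Hamiltonian that starts at site 2. The Yang–Baxter equation implies that evolving $\sigma_1^\mu$ with $\mathcal K_L$ amounts to one two-site gate followed by evolution with $\mathcal K'_L$. As $L\to\infty$, this gives

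$$
\begin{aligned}
N^2G^z&=S^2+s^2d_z+2iSs\,d_x,\\
N^2G^x&=S^2c+\Delta s^2d_x+iSs\,(c\,d_x+\Delta d_z),
\end{aligned}\tag{3}
$$

where $d_\mu(u)=\langle\sigma_1^\mu e^{iu\mathcal K'}\sigma_2^\mu e^{-iu\mathcal K'}\rangle$. The $d_\mu$ are unknown, but they are real, because $\sigma_1^\mu$ commutes with the evolved spin. Eliminating them leaves

$$
\begin{aligned}
\operatorname{Re}G^x-\frac{\Delta s}{2S}\operatorname{Im}G^z&=\frac{S^2c}{N^2},\\
S\Delta\operatorname{Re}G^z-s\operatorname{Im}G^x+\frac{sc}{2}\operatorname{Im}G^z&=\frac{S^3\Delta}{N^2}.
\end{aligned}\tag{4}
$$

The temperature enters only through analyticity. Call a pair $(G^x,G^z)$ *admissible* if both functions are bounded and continuous on the strip $-\beta\le\operatorname{Im}u\le0$, analytic inside it, and satisfy

$$
G^\mu(0)=1,\qquad G^\mu(u-i\beta)=G^\mu(-u)=\overline{G^\mu(u)}\quad(u\in\mathbb R).\tag{5}
$$

For $\Delta>1$ we also require $G^z(u+\pi)=G^z(u)$ and $G^x(u+\pi)=-G^x(u)$. Our first result is the following.

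**(I)** *For every $\Delta\ge0$ with $\Delta\ne1$ and every $\beta>0$, the limit $G^\mu=\lim_{L\to\infty}G_L^\mu$ exists locally uniformly. It is the only admissible solution of Eq. (4).*

For $\Delta>1$ this proves the periodicity observed in Ref. [7] and adds a selection rule:

$$
G^z=\sum_{k\ \rm even}\nu_ke^{-iku},\qquad G^x=\sum_{k\ \rm odd}\nu_ke^{-iku}.
$$

The line strengths can be computed at any temperature. Put $t_k=\tanh(\beta k/2)$ and $T=\tanh\lambda$, and define for $k\ge1$

$$
(p_k,q_k,f_k)=\begin{cases}\left(\dfrac{t_{k+1}}{4T},\ \dfrac{t_{k-1}}{4T},\ Se^{-\lambda k}\right)&k\text{ odd},\\[3mm]
\left(\dfrac{t_{k+1}+T}{2S\Delta},\ \dfrac{t_{k-1}-T}{2S\Delta},\ 2Te^{-\lambda k}\right)&k\text{ even}.\end{cases}\tag{6}
$$

Starting from $D_1=1$ and $g_1=f_1$, let $D_{k+1}=1+p_kq_{k+1}/D_k$ and $g_{k+1}=f_{k+1}+q_{k+1}g_k/D_k$. Then

$$
\nu_{\pm k}=(1\pm t_k)\,x_k,\qquad x_k=\sum_{j\ge k}\frac{g_j}{D_j}\prod_{i=k}^{j-1}\Big(-\frac{p_i}{D_i}\Big).\tag{7}
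$$

The series converges geometrically, and $\nu_0$ follows from $G^z(0)=1$.

We next turn to the Unruh temperature. In the Ising-like regime let

$$
P(u)=1+4\sum_{m\ge1}\frac{\cos2mu}{1+e^{2m\lambda}},\qquad Q(u)=\sum_{m\ge1}\frac{\sin2mu}{\cosh^2m\lambda},\tag{8}
$$

and in the critical regime let

$$
P(u)=\int_0^\infty\!\Big(1-\frac{\tanh\frac{\lambda k}{2}}{\tanh\frac{\pi k}{2}}\Big)\cos ku\,dk,\qquad Q(u)=\int_0^\infty\!\frac{\coth\frac{\pi k}{2}\,\sin ku}{2\cosh^2\frac{\lambda k}{2}}\,dk.\tag{9}
$$

Both functions are analytic for $|\operatorname{Im}u|<\lambda$. Define the even functions

$$
C^x=\epsilon\Big(\frac{cP}{S}-\frac{\Delta Q}{s}\Big),\qquad C^z=1-2\epsilon\Big(\frac{\Delta P}{S}-\frac{cQ}{s}\Big).\tag{10}
$$

Up to conventions, these are the known static nearest-neighbor correlators of the inhomogeneous XXZ chain [10,13]. Our second result identifies the detector's correlation function with their continuation.

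**(II)** *At $\beta=\beta_\lambda$, the functions $C^\mu$ continue analytically to $|\operatorname{Im}u|\le\lambda$, and*

$$
G^\mu(u)=-C^\mu(u+i\lambda).\tag{11}
$$

*For $\Delta>1$, with $\mathrm{ch}_m=\cosh m\lambda$, the line strengths are*

$$
\nu_k=e^{\lambda k}S^2\sum_{m\ge|k|/2}\frac{1}{\mathrm{ch}_m^2\,\mathrm{ch}_{m+1}^2}\ \ (k\text{ even}),\qquad
\nu_k=e^{\lambda k}S^2\Delta\sum_{m>|k|/2}\frac{1}{\mathrm{ch}_{m-1}\,\mathrm{ch}_m^2\,\mathrm{ch}_{m+1}}\ \ (k\text{ odd}).\tag{12}
$$

Every line allowed by the selection rule is therefore present. For $\Delta=2$, the value used in Ref. [7], the time average of $G^z$ is $\nu_0=3(2^{-2}+14^{-2}+182^{-2}+\cdots)=0.7653\cdots$.

In the critical regime the revivals disappear and the spectrum is continuous. For $0<\Delta<1$ and $u\to+\infty$,

$$
G^x(u)\sim\frac{S^2}{\Delta}e^{-(u+i\lambda)},\qquad G^z(u)\sim\frac{2S^2}{\Delta^2}e^{-2(u+i\lambda)}.\tag{13}
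$$

Finally, we consider the conical anomaly. Let $e(\beta)=\lim_{L\to\infty}\langle h_1\rangle_\beta$. The ground-state energy per bond of the uniform chain $\sum_nh_n$ is $e_0=\Delta/(2S)-P(0)$ [14].

**(III)** *For every $\Delta\ge0$ with $\Delta\ne1$, there are explicit weights $w^x>0$ and $w^z\ge0$, independent of $\beta$, such that*

$$
e_0-e(\beta)=\sum_{\mu=x,z}\int_{\omega>0}w^\mu(\omega)\,e^{-\lambda\omega}\big(1-e^{(\beta_\lambda-\beta)\omega}\big)\,d\nu^\mu(\omega).\tag{14}
$$

*Consequently $e(\beta)-e_0$ has the sign of $\beta_\lambda-\beta$, and it vanishes only at $\beta=\beta_\lambda$.*

The right-hand side measures how far the detector rates depart from detailed balance at the Unruh temperature. Equation (14) thus ties the detector of Ref. [7] to the anomaly seen in its simulations. It also singles out $\beta_\lambda=2\lambda$ in the critical regime, with no continuum approximation.

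To summarize, the autocorrelation functions of the first spin obey a closed boundary-value problem, which determines them at every temperature. We solved it explicitly for all $\beta$ when $\Delta>1$, and at $\beta_\lambda$ when $0\le\Delta<1$. These results concern the Gibbs state of the corner Hamiltonian. We neither use nor prove its full identification with the half-chain ground state.

Several cases remain outside our treatment. We have no explicit critical solution for general $\beta$, and we do not treat $\Delta=1$. For spins at $n>1$ we prove only the periodicity and the selection rule. For $-1<\Delta<0$, Eq. (11) holds for any subsequential limit with $G^z(u)\to0$ as $u\to\infty$, but we have not proved this decay.

## Supplementary material

### Yang–Baxter equation and angular-time evolution

Define angles $\phi(u)$ and $\psi(u)$, continuous and zero at $u=0$, by $e^{i\phi}=(S+is)/N$ and $e^{i\psi}=(Sc+i\Delta s)/N$. For real $u$, let

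$$
R_n(u)=\exp\Big\{\tfrac i2\big[\phi\,(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1})+\psi\,\sigma^z_n\sigma^z_{n+1}\big]\Big\}.
$$

This operator is unitary, with $R_n(0)=1$ and $\dot R_n(0)=ih_n$. The entries of $Ne^{i\psi/2}R_n$ are the six-vertex weights $Sc+i\Delta s$, $is$ and $S$. Hence [3]

$$
R_n(u)R_{n+1}(u+v)R_n(v)=R_{n+1}(v)R_n(u+v)R_{n+1}(u).
$$

Differentiating at $v=0$ gives Sutherland's relation [15],

$$
i(h_{n+1}R_nR_{n+1}-R_nR_{n+1}h_n)=R_n\dot R_{n+1}-\dot R_nR_{n+1}.
$$

Let $V=R_1\cdots R_{L-1}$, and let $V_n$ be this product with the $n$th factor differentiated. Then $i(h_{n+1}V-Vh_n)=V_{n+1}-V_n$. Multiplying by $n$ and summing over $n\le L-2$ gives

$$
i(\mathcal K'_LV-V\mathcal K_{L-1})=(L-1)V_{L-1}-\dot V.
$$

Therefore $U(u)=e^{iu\mathcal K_L'}V(u)$ obeys

$$
\dot U=iU\big[\mathcal K_{L-1}+(L-1)\,b(u)\big],\qquad b=-iR_{L-1}^\dagger\dot R_{L-1}.\tag{S1}
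$$

This generator differs from $\mathcal K_L$ only on the last bond.

We show that the last bond has no effect in the limit, by adapting the Lieb–Robinson argument [16] to growing couplings. Write $\tau^M_uA=e^{iu\mathcal K_M}Ae^{-iu\mathcal K_M}$. Let $A$ be supported on $[1,n]$ with $\|A\|\le1$, and put $\delta_M(u)=\|\tau_u^{M+1}A-\tau_u^MA\|$ for $u\ge0$. Negative times are treated in the same way.

Duhamel's formula gives $\delta_n\le2n\|h\|u$. For $M>n$ it gives $\delta_M(u)\le2M\|h\|\int_0^u\delta_{M-1}$, because $h_M$ commutes with $\tau^{M-1}_uA$. Hence

$$
\delta_M(u)\le\binom{M}{n-1}(2\|h\|u)^{M-n+1}.
$$

For $u\le u_0=1/(16\|h\|)$, the bound $\binom M{n-1}\le2^M$ yields $\sum_{M\ge2n}\delta_M\le2^{-n}$. A step of length $u_0$ thus doubles the support, up to an error $2^{-n}$. After $m$ steps, $\tau_u^MA$ lies within $m2^{-n}$ of an operator supported on $[1,2^mn]$, for all $M\ge2^mn$ and $|u|\le mu_0$.

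For a fixed local $A$, take $M=L-1$ and $n=\lfloor(L-2)/2^m\rfloor$. The commutators of $\tau_u^{L-1}A$ with $(L-1)b$ and with $(L-1)h_{L-1}$ are then exponentially small in $L$. By Duhamel's formula, both $UAU^\dagger$ and $\tau^L_uA$ are close to $\tau_u^{L-1}A$. Thus

$$
\big\|\tau^L_uA-e^{iu\mathcal K_L'}VAV^\dagger e^{-iu\mathcal K_L'}\big\|\to0,\tag{S2}
$$

locally uniformly in $u$.

For $A=\sigma_1^\mu$, only $R_1$ acts. Anticommutation of the Pauli matrices gives

$$
R_1\sigma^z_1R_1^\dagger\sigma_1^z=e^{i\phi(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)},\qquad
R_1\sigma^x_1R_1^\dagger\sigma_1^x=e^{i\phi\,\sigma_1^y\sigma_2^y+i\psi\,\sigma_1^z\sigma_2^z}.
$$

We expand the exponentials and use that $\mathcal K'_L$ commutes with the first spin. Rotation invariance about the $z$ axis gives $d_y=d_x$. The result is Eq. (3) up to $o(1)$, with real $d_\mu\in[-1,1]$.

For $\Delta>1$ we have $R_n(\pi)=i\sigma^z_n\sigma^z_{n+1}$, so $V(\pi)\propto\sigma_1^z\sigma_L^z$. Applying Eq. (S2) successively to the chains that start at sites $1,2,\dots,n$ gives, in norm and for every $n$,

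$$
\tau_\pi^L\sigma_n^z\to\sigma_n^z,\qquad\tau_\pi^L\sigma_n^x\to-\sigma_n^x.
$$

This proves the periodicity and the selection rule.

Each $G_L^\mu$ is entire, satisfies Eq. (5), and is bounded by 1 on the strip. Also $\int\omega^2d\nu_L^\mu\le\|[h_1,\sigma_1^\mu]\|^2$, so detailed balance bounds the first two derivatives on the strip uniformly in $L$. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence that converges locally uniformly, together with its first derivative. The limit is admissible and satisfies Eqs. (3) and (4). It has a positive spectral measure with finite second moment that obeys detailed balance.

It remains to prove uniqueness, which we do in the next two subsections.

### Line strengths in the Ising-like regime

The Fourier coefficients $\nu_k$ of an admissible pair are real and bounded. Shifting the integration contour gives $\nu_{-k}=e^{-\beta k}\nu_k$. Their even and odd parts are therefore $x_k$ and $y_k=t_kx_k$.

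Using $S^2/N^2=T\sum_{k\ \rm even}e^{-\lambda|k|}e^{iku}$, Eq. (4) becomes, for $k\ge1$,

$$
\begin{aligned}
x_k+\frac{\Delta}{4S}(y_{k+1}-y_{k-1})&=Se^{-\lambda k}&&(k\text{ odd}),\\
S\Delta x_k+\frac{y_{k+1}-y_{k-1}}{2}-\frac{y_{k+2}-y_{k-2}}{8}&=S^2e^{-\lambda k}&&(k\text{ even}).
\end{aligned}\tag{S3}
$$

Adding the first equation at $k+1$ and $k-1$ gives

$$
\frac{y_{k+2}-y_{k-2}}8=S^2e^{-\lambda k}-\frac T2(x_{k+1}+x_{k-1}).
$$

Substituting this into the second equation leaves the tridiagonal system

$$
x_k+p_kx_{k+1}-q_kx_{k-1}=f_k,
$$

with the coefficients (6) and $q_1=0$. Gaussian elimination turns it into $D_kx_k+p_kx_{k+1}=g_k$.

No pivot vanishes. For even $k$ we have $p_kq_{k+1}>0$. For odd $k$, the inequality $t_{k+1}\le2t_k$ gives

$$
p_kq_{k+1}=\frac{t_{k+1}(t_k-T)}{8S^2}\ge-\frac{T^2}{16S^2}>-\frac1{16}.
$$

By induction, $D_k\ge1$ for odd $k$ and $D_k>15/16$ for even $k$. In particular, the pivots are bounded.

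Put $\alpha_\pm=e^{\pm\lambda}/(8S^2\Delta)$. As $k\to\infty$ through odd values, the map $D_k\mapsto D_{k+2}$ tends to $D\mapsto1+\alpha_+D/(D+\alpha_-)$. This map is increasing and concave, and its only positive fixed point is $e^\lambda/(2S)$. Taking the upper and lower limits shows that $D_k$ converges to this point. Hence $D_kD_{k+1}\to e^{2\lambda}\alpha_+$, while $p_kp_{k+1}\to\alpha_+$.

It follows that $\prod_{i=k}^{j}(p_i/D_i)=e^{-\lambda j+o(j)}$. Since $x_j$ is bounded, the remainder in the back substitution vanishes geometrically. This proves Eq. (7) and uniqueness.

### Uniqueness in the critical regime

Let $X$ and $Z$ be the differences of the $x$ and $z$ components of two admissible solutions. They vanish at $u=0$, and on the real axis

$$
\operatorname{Re}X=\frac{\Delta s}{2S}\operatorname{Im}Z,\qquad S\Delta\operatorname{Re}Z=s\operatorname{Im}X-\frac{sc}2\operatorname{Im}Z.\tag{S4}
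$$

If $\Delta=0$, then $\operatorname{Re}X$ vanishes on both edges of the strip, so $X$ is constant and hence zero. The second equation gives $\operatorname{Im}Z=0$, and so $Z=0$.

For $0<\Delta<1$, put $\Psi=X^2-\frac12\Delta^2Z^2$. Equation (S4) gives

$$
\operatorname{Im}\Psi=\frac{\Delta sc}{2S}(\operatorname{Im}Z)^2.
$$

Integrate $\Psi(u)\coth(\pi u/\beta)$ around the rectangle $|\operatorname{Re}u|\le r$, $-\beta\le\operatorname{Im}u\le0$. Indentations at $0$ and $-i\beta$ contribute nothing, because $\Psi$ vanishes there. Equation (5) implies $\Psi(-u-i\beta)=\Psi(u)$ throughout the strip, and we obtain

$$
\frac{\Delta}{2S}\int_{-r}^{r}\coth\frac{\pi u}{\beta}\,sc\,(\operatorname{Im}Z)^2du=\operatorname{Re}\int_0^\beta\Psi(r-iy)\coth\frac{\pi(r-iy)}{\beta}\,dy.\tag{S5}
$$

The left integrand is nonnegative, and the right side is bounded as $r\to\infty$. Thus $s\operatorname{Im}Z$ is square integrable on the real axis. By Eq. (S4), so is $X$.

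The bounded harmonic functions $X$ and $\operatorname{Im}Z$ therefore have square-integrable values on both edges. By the Poisson formula, they tend to zero at $r-iy$ as $r\to\infty$, for each $0<y<\beta$. Since

$$
\operatorname{Re}\Psi\le|X|^2+\tfrac12\Delta^2(\operatorname{Im}Z)^2,
$$

the upper limit of the right side of Eq. (S5) is at most zero. Hence $\operatorname{Im}Z=0$ on both edges, so $Z=0$. Equation (S4) then gives $X=0$. This completes the proof of (I).

For $\pi/2<\lambda<\pi$, the left side of Eq. (S5) changes sign. If $Z\to0$ at infinity, the right side tends to zero and the conclusion is unchanged. The construction in the next subsection also works in this range and has $G^z\to0$. This gives the conditional statement for $-1<\Delta<0$.

### Solution at the Unruh temperature

Write $w_\pm=w\pm i\lambda/2$ and $\operatorname{ct}=c/s$. We first claim that

$$
P(w_+)+P(w_-)=\frac{S}{s(w_+)s(w_-)}=i\,[\operatorname{ct}w_+-\operatorname{ct}w_-].
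$$

In the Ising-like regime the left side is $2\sum_{m\in\mathbb Z}e^{-\lambda|m|}e^{2imw}$, a geometric series. In the critical regime it is the standard integral

$$
2\int_0^\infty\frac{\sinh\frac{(\pi-\lambda)k}{2}}{\sinh\frac{\pi k}{2}}\cos kw\,dk=\frac{2\sin\lambda}{\cosh2w-\cos\lambda}.
$$

Next, $Q=-\partial_\lambda\int_0^uP$ in both regimes. Integrating the claim from $0$ to $w$ and differentiating in $\lambda$ gives

$$
Q(w_+)+Q(w_-)=\tfrac i2[P(w_+)-P(w_-)]+\tfrac12[\operatorname{ct}w_++\operatorname{ct}w_-].
$$

With $v=u+i\lambda$, the two relations become

$$
P(u)+P(v)=\frac{S}{s(u)s(v)},\qquad Q(u)+Q(v)=iP(v)+\frac{c(v)}{s(v)}.\tag{S6}
$$

These are the difference equations familiar from the reduced qKZ equation [13].

Define $\hat G^\mu$ by Eq. (3) with $d_\mu=C^\mu(u)$. Since $C^\mu$ is real and even, $\hat G$ satisfies Eq. (4), $\hat G(0)=1$ and $\hat G(-u)=\overline{\hat G(u)}$. The addition formulas give

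$$
\begin{gathered}
\Delta s\pm iSc=s(u\pm i\lambda),\qquad sc-iS\Delta=c(v)\,s(u-i\lambda),\\
c\,s(v)-2iS\Delta^2=c(v+i\lambda)\,s(u-i\lambda).
\end{gathered}
$$

They cancel the factor $s(u-i\lambda)$ of $N^2$, leaving

$$
\begin{aligned}
\hat G^z&=1+\frac{2\epsilon}{s(v)}\Big[c(v)Q(u)-\frac{s(u)P(u)}{S}\Big],\\
\hat G^x&=\frac1{s(v)}\Big[iS+\epsilon\Big(\frac{s(u)c(v+i\lambda)P(u)}{S}-\Delta Q(u)\Big)\Big].
\end{aligned}\tag{S7}
$$

Now eliminate $P(u)$ and $Q(u)$ with Eq. (S6). For $\hat G^z$, use $s(u)=\Delta s(v)-iSc(v)$ and $c(v)^2-1=-\epsilon s(v)^2$. For $\hat G^x$, use $c(v+i\lambda)=\Delta c(v)-i\epsilon Ss(v)$ and $s(u)c(v+i\lambda)=s(v)c(v)-iS\Delta$. In both cases the result is $\hat G^\mu(u)=-C^\mu(v)$.

The form (S7) is analytic near $\operatorname{Im}u=0$. The form $-C^\mu(v)$ is analytic for $|\operatorname{Im}v|<\lambda$, because $Q$ vanishes at the zeros of $s$. Evenness of $C^\mu$ extends $\hat G$ to the lower edge and gives Eq. (5) with $\beta=2\lambda$.

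For $\Delta>1$, the required periodicity is evident and implies boundedness. In the critical regime, $P$ and $Q'$ are Fourier transforms of functions analytic for $|\operatorname{Im}k|\le1$. Both are thus $O(e^{-|\operatorname{Re}u|})$ for $|\operatorname{Im}u|\le\lambda/2$, and $Q\to\pm\frac12$. This bounds (S7) for $-\lambda/2\le\operatorname{Im}u\le0$, and it bounds $C^\mu(v)$ for $|\operatorname{Im}v|\le\lambda/2$. Evenness covers the rest of the strip. So $\hat G$ is admissible, and (I) gives Eq. (11).

For $0<\Delta<1$, the nearest pole is at $k=2i$. Its residue gives $P\sim2(S/\Delta)e^{-2u}$ and $Q-\frac12\sim e^{-2u}/\Delta^2$. Substitution into Eq. (S7) yields Eq. (13).

To obtain Eq. (12), write $P(v)=\sum_{j\in\mathbb Z}(1-\tanh\lambda|j|)e^{2ijv}$. Then

$$
-\sin v\,C^x(v)=\Delta\sum_{m\ge1}\Big(\frac1{\mathrm{ch}_m^2}-\frac1{\mathrm{ch}_{m-1}\mathrm{ch}_{m+1}}\Big)\sin2mv .
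$$

The odd lines follow from $\mathrm{ch}_{m-1}\mathrm{ch}_{m+1}-\mathrm{ch}_m^2=S^2$ and $\sin2mv/\sin v=\sum_{k\ {\rm odd},\,|k|<2m}e^{ikv}$.

Similarly, for $j\ge0$ the coefficient of $e^{\pm2ijv}$ in $-C^z(v)$ is

$$
Y_j=\frac{2\Delta}{S}(1-\tanh\lambda j)-\frac1{\mathrm{ch}_j^2}-\sum_{m>j}\frac2{\mathrm{ch}_m^2}.
$$

It tends to zero and satisfies $Y_j-Y_{j+1}=S^2/(\mathrm{ch}_j\mathrm{ch}_{j+1})^2$. This gives the even lines. The factor $e^{\lambda k}$ comes from $v=u+i\lambda$.

### Sum rule for the innermost bond

Differentiating Eq. (2) at $u=0$ gives

$$
4i\,e(\beta)=2\dot G^x(0)+\dot G^z(0).\tag{S8}
$$

At $\beta_\lambda$, Eq. (3) with $d_\mu=C^\mu$ then yields $e(\beta_\lambda)=[2C^x(0)+\Delta C^z(0)]/(2S)=e_0$.

*Ising-like regime.* Put $\mathrm{sh}_k=\sinh\lambda k$. Define positive numbers $B_0=4/\mathrm{sh}_2$ and, for even $k\ge2$,

$$
B_k=\mathrm{sh}_k\sum_{j>k,\ j\ \rm odd}\frac{4j}{\mathrm{sh}_{j-1}\mathrm{sh}_{j+1}}.
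$$

They satisfy

$$
\mathrm{sh}_{k+1}B_{k-1}-\mathrm{sh}_{k-1}B_{k+1}=4k\qquad(k\text{ odd}).\tag{S9}
$$

In Eq. (S3), substitute $x_k=y_k\coth\lambda k-r_k$, where

$$
2\,\mathrm{sh}_k\,r_k=e^{-\lambda k}\nu_k-e^{\lambda k}\nu_{-k}.
$$

Multiply the odd equations by $S\,\mathrm{sh}_k(B_{k+1}+B_{k-1})$ and the even ones by $\mathrm{sh}_kB_k$, and sum over $k\ge1$. The multipliers are $O(k)$, so all sums converge absolutely. By Eq. (S9), the coefficient of $y_k$ in the sum is

$$
\begin{aligned}
\tfrac12(\mathrm{sh}_{k+1}B_{k-1}-\mathrm{sh}_{k-1}B_{k+1})&=2k&&(k\text{ odd}),\\
\tfrac18\big[4S\Delta\,\mathrm{ch}_kB_k-\mathrm{sh}_k(B_{k+2}-B_{k-2})\big]&=k&&(k\text{ even}).
\end{aligned}
$$

By Eq. (S8), these terms add up to $-2e(\beta)$. The right-hand side of the summed equation is independent of $\beta$. It equals $-2e_0$, because all $r_k$ vanish at $\beta_\lambda$. This proves Eq. (14) with

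$$
w^x(k)=\tfrac14S\,(B_{k+1}+B_{k-1}),\qquad w^z(k)=\tfrac14S\Delta B_k .
$$

*Critical regime.* Let $\delta$ denote the value at $\beta$ minus the value at $\beta_\lambda$. With $v=u+i\lambda$, set

$$
F^x(v)=\frac{2c(v)}{N(v)^2},\qquad F^z(v)=\frac{\Delta}{N(v)^2},\qquad E(u)=\sum_\mu F^\mu(v)\,\delta G^\mu(u).
$$

Since $N(v)^2=s(u)s(u+2i\lambda)$, Eq. (3) and the addition formulas give

$$
E(u)=\frac{2c\,\delta d_x+\Delta\,\delta d_z}{N(u)^2}
$$

on the real axis. So $E$ is real there, and Eq. (5) makes it even. It is analytic just below the axis and is $O(e^{-|\operatorname{Re}u|})$. Because $\delta G^\mu$ vanishes at $u=0$ and is continuously differentiable up to the edge, $E$ is continuous at $0$. Equation (S8) gives $E(0)=2\,\delta e/S$.

Integrate $E(u)\coth(\pi u/2\lambda)$ along a line slightly below the real axis. The principal value vanishes by parity, so the integral equals $2i\lambda E(0)$.

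We evaluate the same integral a second way. Insert the spectral representations and, for each $\omega$, move the contour to real $v$. No pole is crossed, and $\coth(\pi u/2\lambda)=\tanh(\pi v/2\lambda)$. This gives

$$
2i\lambda E(0)=-i\sum_\mu\int e^{-\lambda\omega}W^\mu(\omega)\,d(\delta\nu^\mu)(\omega),
$$

where

$$
W^\mu(\omega)=\int_{-\infty}^\infty F^\mu(v)\tanh\frac{\pi v}{2\lambda}\,\sin\omega v\,dv .
$$

The measure at $\beta_\lambda$ contributes zero, since $W^\mu$ is odd and $e^{-\lambda\omega}d\nu^\mu$ is then even. Detailed balance at $\beta$ now gives Eq. (14) with $w^\mu=SW^\mu/(4\lambda)$.

To check positivity, use $\tanh\frac{\pi v}{2\lambda}=\frac{2\lambda}{\pi}\int_0^\infty\frac{\sin xv}{\sinh\lambda x}dx$. Then

$$
W^\mu(\omega)=\frac\lambda\pi\int_0^\infty\frac{\hat F^\mu(\omega-x)-\hat F^\mu(\omega+x)}{\sinh\lambda x}\,dx,
$$

where the cosine transforms of $F^\mu$ are

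$$
\hat F^x(\omega)=\frac{2\pi}{S}\frac{\cosh(\frac\pi2-\lambda)\omega}{\cosh\frac{\pi\omega}2},\qquad
\hat F^z(\omega)=\frac{\pi}{S}\frac{\sinh(\frac\pi2-\lambda)\omega}{\sinh\frac{\pi\omega}2}.
$$

Both are even and nonincreasing in $|\omega|$, and $\hat F^x$ is strictly decreasing. Hence $W^x>0$ and $W^z\ge0$ for $\omega>0$.

The sign in (III) is strict because $\nu^x$ is not concentrated at $\omega=0$. For $\Delta>1$ it is supported on odd integers. For $0\le\Delta<1$, Eq. (3) gives $\limsup_{u\to\infty}|\operatorname{Re}G^x|\le\Delta<1$, so $G^x$ is not constant.
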